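# Disorder-induced hinge Fermi arcs in a higher-order nodal line semimetal: exact weak-disorder boundaries and a stretched-exponential linewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical work indicates that chiral disorder can turn a normal insulator into a nodal line semimetal and then into a higher-order nodal line semimetal. We prove this sequence for the lattice model in which it was proposed, in the limit where the ring size $\Delta$ is small and the disorder strength $W$ obeys $W^2=O(\Delta)$. The low-energy resolvent of a sample with open faces and hinges approaches that of a clean sample with a renormalized Dirac mass $M$. This fixes the two boundaries at $M=3\pm\sqrt2\Delta+IW^2/12$, where $I$ is an explicit integral. We then show that the induced hinge Fermi arc is sharp beyond all orders of perturbation theory. A fraction $1-o(1)$ of its spectral weight lies within $\exp(-\Delta^{-c})$ of zero energy, uniformly in the sample size. This holds although the disorder couples the arc to the gapless bulk and to the drumhead states.

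## I. Introduction

Topological semimetals are distinguished by the shape of their band crossings and by the boundary states attached to them. In a nodal line semimetal (NLSM) the bands cross on rings, and flat drumhead bands fill the projections of the rings on a face [1]. A higher-order nodal line semimetal (HONLSM) also has flat Fermi arcs on its hinges, which join the projections of two rings [2,3].

Disorder can create such boundary states. This effect was found in the topological Anderson insulator [4], explained by a Born renormalization of the Dirac mass [5], and extended to higher-order insulators [6]. Ding, Xu and Chen [7] reported its semimetallic version: increasing disorder takes a normal insulator (NI) to an NLSM and then to a HONLSM. Their evidence for the second step consists of the self-consistent Born approximation, a dip in the localization length, and spectra of single samples.

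The closest rigorous work is by Bal [8]. He proves Born homogenization for continuum elliptic systems, and obtains interface indices for two-dimensional random systems whose homogenized bulk is gapped. Corner index theorems [9] likewise require a gap in the bulk and on both faces. A HONLSM has neither gap, and disorder mixes the momenta that separate its hinge states from its rings. Simon, Geier and Brouwer [3] argued that hinge arcs of a single chirality are robust as long as the bulk density of states vanishes. However, nodal lines are expected to become metallic at arbitrarily weak disorder [10]. To our knowledge, neither the creation of a hinge arc by disorder nor its linewidth has been controlled.

In this paper we address both questions for the model of Ref. [7]. Theorem 1 establishes the NI–NLSM–HONLSM sequence and its asymptotically exact boundaries. It is a homogenization result of the kind studied in Ref. [8], here for independent lattice disorder in a sample with hinges. Theorem 2, the main result, shows that the induced arc has a stretched-exponentially small linewidth. Its proof replaces the missing gap by a weighted solvability estimate at the hinge.

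## II. Model Hamiltonian

The clean Hamiltonian on the cubic lattice is [2,7]

$$H_0(\mathbf k)=M_k\gamma_3+\sin k_x\,\gamma_1+\sin k_y\,\gamma_2+i\Delta(\gamma_1+\gamma_2)\gamma_4, \tag{1}$$

with $M_k=M-\cos k_x-\cos k_y-\cos k_z$. The Dirac matrices are $\gamma_1=\rho_0\tau_3$, $\gamma_2=\rho_2\tau_2$, $\gamma_3=\rho_0\tau_1$ and $\gamma_4=\rho_1\tau_2$. The full Hamiltonian $H$ also contains the on-site term $\varepsilon_{\mathbf r}\rho_3\tau_0=i\varepsilon_{\mathbf r}\gamma_2\gamma_4$, where the $\varepsilon_{\mathbf r}$ are independent and uniform on $[-W/2,W/2]$.

Put $a=\sigma_z$ and $b=\sigma_x$, and let $s_{x,y,z}$ be a second set of Pauli matrices. A unitary change of basis gives $\gamma_1=-s_ya$, $\gamma_2=-s_yb$, $\gamma_3=s_x$ and $\gamma_4=s_z$. Then

$$H=\begin{pmatrix}0&D\\D^\dagger&0\end{pmatrix},\qquad D=D_0+(M-3)+\Delta(a+b)+V, \tag{2}$$

where $V=\varepsilon_{\mathbf r}b$ and

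$$D_0=L+i(a\sin k_x+b\sin k_y),\qquad L=\sum_{j}(1-\cos k_j).$$

Open boundaries are imposed by restricting these operators to the sample. The Hermitian part of $D_0$ is always $L\ge0$. Null vectors of $D$ are zero modes of $H$ with chirality $\gamma_4=-1$.

Weak disorder shifts $M$ by an amount of order $W^2$, while the NLSM occupies an interval of width $2\sqrt2\Delta$. The full sequence can therefore occur at weak disorder only if $\Delta$ is small. We fix any $K>0$ and assume

$$|M-3|\le K\Delta,\qquad W^2\le K\Delta,\qquad 0<\Delta\le\Delta_0(K). \tag{3}$$

Constants $C,c>0$ depend only on $K$. The symbol $\lesssim$ also allows powers of $\log(1/\Delta)$. We write

$$\beta=\tfrac1{30},\qquad \theta=\Delta^{-1/1000},\qquad \xi=x+y,\qquad \|\psi\|_g=\|e^{g\xi}\psi\|.$$

No attempt is made to optimize the exponents.

## III. Topological features of the pure system

Let $W=0$, and label each $k_z$ slice by $m=M-2-\cos k_z$. The imaginary part of $\det D(\mathbf k)$ is $-2\Delta(\sin k_x+\sin k_y)$. Under (3), the determinant vanishes exactly when $k_y=-k_x$ and

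$$m^2+(1-\cos k_x)(6+4m-2\cos k_x)=2\Delta^2 .$$

A slice thus contains nodes if and only if $|m|\le\sqrt2\Delta$. This reproduces the clean phases of Ref. [7]:

- For $M>3+\sqrt2\Delta$ the system is an NI. Since $\operatorname{Re}D\ge M-3-\sqrt2\Delta$, it is also gapped with open boundaries.
- For $|M-3|<\sqrt2\Delta$ it is an NLSM with one ring.
- For $M<3-\sqrt2\Delta$ it is a HONLSM. The slices between its two rings are those with $m<-\sqrt2\Delta$.

To describe the hinge, we regard $\Delta$ as an imaginary gauge field [11]. The resulting link between corner modes and the non-Hermitian skin effect is known [12]. Define

$$\tilde D=e^{-\Delta\xi}(D_0+M-3)e^{\Delta\xi}.$$

Let $T_x,T_y$ be the lattice shifts, and put $\Pi_a^\pm=(1\pm a)/2$ and $\Pi_b^\pm=(1\pm b)/2$. On a slice, $D_0+M-3$ acts as the real operator

$$\mathcal D=2+m-\Pi_a^+T_x^{-1}-\Pi_a^-T_x-\Pi_b^+T_y^{-1}-\Pi_b^-T_y. \tag{4}$$

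Expanding the gauge factors gives

$$D-\tilde D=\Delta\big[\Pi_a^+(1-T_x^{-1})-\Pi_a^-(1-T_x)+(x,a\to y,b)\big]+O(\Delta^2).$$

Consequently

$$\|(D-\tilde D)\psi\|\le C\Delta\|L^{1/2}\psi\|+C\Delta^2\|\psi\|. \tag{5}$$

The same bound holds after conjugating $D-\tilde D$ by $e^{g\xi}$ with $0\le g\le\Delta$.

The next two lemmas concern the wedge $x,y\ge0$, with $z$ periodic up to an arbitrary phase. The first supplies an approximate hinge state.

**Lemma 1.** *If $m\le-\sqrt2\Delta$, there is a unit vector $\varphi$ of momentum $k_z$ with*

$$\|\varphi\|_\Delta\le C\Delta^{-\beta/2},\qquad \|\tilde D\varphi\|_\Delta\le C\Delta^{1+\beta/2}.$$

*Proof.* The operator $\mathsf h=\sigma_y\mathcal D$ is self-adjoint on the quadrant. For $\gamma>0$ consider the damped edge wave $E_\gamma=(1+m)^xe^{-\gamma y}(0,1)^T$. For $\gamma\le2\Delta$, its squared norm is comparable to $1/(\gamma\Delta)$. Equation (4) gives

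$$(\mathsf h+i\sinh\gamma)E_\gamma=e^\gamma f+(1-\cosh\gamma)\sigma_yE_\gamma, \tag{6}$$

where $f=\delta_{y,0}(1+m)^x\sigma_y\Pi_b^+(0,1)^T$.

Take $\sinh\gamma=\eta=\Delta^{1+\beta}$. By (6), $\|(\mathsf h+i\eta)^{-1}f\|^2$ is comparable to $1/(\eta\Delta)$. The spectral theorem then shows that $\Phi=\eta(\mathsf h^2+\eta^2)^{-1}f$ satisfies

$$\langle f,\Phi\rangle\ge c/\Delta,\qquad \|\Phi\|\le C(\eta\Delta)^{-1/2},\qquad \|\mathsf h\Phi\|\le C(\eta/\Delta)^{1/2}.$$

Now use (6) with $\gamma=2\Delta$ to express $f$. Since $m\le-\sqrt2\Delta$, we have $\|E_{2\Delta}\|_\Delta\le C/\Delta$. Hence

$$c/\Delta\le\langle f,\Phi\rangle\le C\Delta^{-1}\|\mathsf h\Phi\|+C\|\Phi\|_{-\Delta}.$$

The first term on the right is $o(1/\Delta)$, so $\|\Phi\|_{-\Delta}\ge c/\Delta$. Normalizing $e^{ik_zz}e^{-\Delta\xi}\Phi$ gives $\varphi$. ∎

The second lemma states that any source near the hinge can be compensated, at the price of a slightly slower decay. It covers all slices, including those with nodes and drumhead states.

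**Lemma 2.** *Let $\Delta/4\le g-\delta<g\le3\Delta/4$. For every $f$ with $\|f\|_g<\infty$ there is a solution of $\tilde Dw=f$ with*

$$\|w\|_{g-\delta}\lesssim\Delta\,\delta^{-2}\|f\|_g .$$

The proof is given in Appendix A.

## IV. Phase diagram of the disordered system

### A. Results

Define

$$I=\int\frac{d^3k}{(2\pi)^3}\,\frac{L}{L^2+\sin^2k_x+\sin^2k_y},\qquad \Sigma=\frac{IW^2}{12},\qquad M_R=M-\Sigma. \tag{7}$$

The integral is positive, and it is finite because its integrand is at most $1/L$. Let $H_R$ be the clean Hamiltonian with mass $M_R$, and let $D_R$ be its off-diagonal block.

We consider an $N\times N\times N_z$ rod that is open in $x,y$ and periodic in $z$, with $N,N_z\ge\Delta^{-3}$. Write $\mathcal G=(H-i\Delta)^{-1}$ and $\mathcal G_R=(H_R-i\Delta)^{-1}$.

**Theorem 1.** *Assume (3).*

*(a) If $N,N_z\le e^\theta$, then with probability at least $1-e^{-\theta}$,*

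$$\|\mathcal G-\mathcal G_R\|\le C\Delta^{\beta-1}.$$

*(b) Without an upper bound on the size, and also for periodic boundaries in $x,y$, every nonrandom vector $\varphi$ satisfies*

$$\mathbb E\|(\mathcal G-\mathcal G_R)\varphi\|^2\le C\Delta^{2\beta-2}\|\varphi\|^2.$$

Part (a) shows that every eigenvalue of either operator in $|E|\le K\Delta$ lies within $C\Delta^{1+\beta}$ of an eigenvalue of the other.

Part (b) identifies the states. If $H_R\varphi=E\varphi$ with $|E|\le K\Delta$, then

$$(\mathcal G-\mathcal G_R)\varphi=\frac{(E-H)\mathcal G\varphi}{E-i\Delta}.$$

All but a fraction $C\Delta^\beta$ of the mean spectral weight of $\varphi$ therefore lies within $\Delta^{1+\beta/2}$ of $E$. This applies equally to bulk, drumhead and hinge states.

At this resolution, which is asymptotically much finer than $\Delta$, the phase is that of $H_R$. The boundaries are

$$M=3\pm\sqrt2\Delta+\frac{IW^2}{12}. \tag{8}$$

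A clean insulator thus becomes an NLSM at $W_1$ and a HONLSM at $W_2$, where

$$W_1^2=\frac{12}{I}(M-3-\sqrt2\Delta),\qquad W_2^2=\frac{12}{I}(M-3+\sqrt2\Delta). \tag{9}$$

A clean NLSM crosses only the second boundary. For $W>W_2$, the slices between the rings form the interval $|k_z|\le k_0$, with

$$1-\cos k_0=\frac{I}{12}(W^2-W_2^2).$$

On the hinge arc, the resolution of Theorem 1 can be improved beyond any power of $\Delta$. Let $P_\Gamma$ be the spectral projection of $H$ onto $[-\Gamma,\Gamma]$, with

$$\Gamma=e^{-\theta/2}=\exp\!\big(-\tfrac12\Delta^{-1/1000}\big).$$

**Theorem 2.** *Assume (3) and $M_R<3-\sqrt2\Delta$. For every allowed momentum $|k_z|\le k_0$ there is a nonrandom unit vector $\varphi_{k_z}$, of momentum $k_z$ and chirality $-1$, such that*

$$\|e^{\Delta(x+y)}\varphi_{k_z}\|\le C\Delta^{-\beta/2},\qquad \mathbb E\,\langle\varphi_{k_z},P_\Gamma\,\varphi_{k_z}\rangle\ge1-C\Delta^{2\beta/5}. \tag{10}$$

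*The constants do not depend on $N$ or $N_z$. The opposite hinge carries such states with chirality $+1$.*

The first bound confines the state to a distance $\Delta^{-1}\log(1/\Delta)$ from the hinge $x=y=0$, up to a weight $C\Delta^{2-\beta}$. The second says that its averaged spectral function has a peak of weight nearly one and width at most $\Gamma$.

Each of the two hinges therefore carries $k_0/\pi$ such states per unit length, even when the clean system is fully gapped. The vectors $\varphi_{k_z}$ depend on $M$ and $W$ only through $M_R$. The case $W=0$ of the theorem identifies them, up to a small error, with hinge states of $H_R$.

### B. Mass renormalization

A *cell* is a box with all sides between $\Delta^{-2}$ and $e^\theta$, open in $x,y$ and periodic in $z$ up to a fixed phase.

**Lemma 3.** *Fix $K'$. In any cell, with probability at least $1-e^{-\theta}$, the bound*

$$\|(D_0+Y+V)^{-1}-(D_0+Y-\Sigma)^{-1}\|\le C\Delta^{\beta-1}$$

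*holds simultaneously for all operators $Y$ with $\|Y\|\le K'\Delta$ and $\operatorname{Re}Y\ge\Sigma+\Delta$. Here $C$ and $\Delta_0$ may also depend on $K'$.*

The proof is in Appendix B. We call a cell *good* when this event occurs. Below, $\Lambda=K_1\Delta$ is an auxiliary mass, with $K_1$ sufficiently large depending on $K$.

*Proof of Theorem 1.* In a good cell, apply Lemma 3 with $Y=M-3+\Delta(a+b)+\Lambda$. The inverses of $H+\Lambda\gamma_3$ and $H_R+\Lambda\gamma_3$ then differ by at most $C\Delta^{\beta-1}$. With $A=\Lambda\gamma_3+i\Delta$ we have the identity

$$\mathcal G-\mathcal G_R=(1+\mathcal GA)\big[(H+\Lambda\gamma_3)^{-1}-(H_R+\Lambda\gamma_3)^{-1}\big](1+A\mathcal G_R).$$

The outer factors are bounded by $C$, which proves (a).

For (b), cover the sample with cells of side of order $\Delta^{-2}$ and bounded overlap. Choose a subordinate partition of unity $\chi_j$ with gradients at most $C\Delta^2$. Let $\chi_j$ vanish near those ends of cell $j$ that are not faces of the sample.

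Let $\mathcal G^j$ be the resolvent in cell $j$, and let $\varphi_j$ be the restriction of $\varphi$ to it. Then

$$(H-i\Delta)\sum_j\chi_j\mathcal G^j\varphi_j=\varphi+O(\Delta\|\varphi\|),$$

and the same holds for $H_R$. Hence

$$(\mathcal G-\mathcal G_R)\varphi=\sum_j\chi_j(\mathcal G^j-\mathcal G_R^j)\varphi_j+O(\|\varphi\|).$$

Use (a) in good cells and the bound $2/\Delta$ in the others. Taking the mean square gives (b). ∎

### C. Linewidth of the hinge arc

*Proof of Theorem 2.* We use $\tilde D$ and Lemmas 1 and 2 at the mass $M_R$. First consider a good cell of width $N_0=\lceil\Delta^{-2}\rceil$ adjoining the hinge, in which $k_z$ is an allowed momentum. Let $\varphi$ be the state of Lemma 1, restricted to $x,y<N_0$ and normalized.

*Step 1: reduction to a small perturbation.* In this cell put

$$B=D+\Lambda,\qquad \tilde B=\tilde D+\Lambda,\qquad \mathcal T=B^{-1}D,\qquad \tilde{\mathcal T}=\tilde B^{-1}\tilde D.$$

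Conjugation by $e^{g\xi}$, with $0\le g\le\Delta$, changes $D_0$ by $O(\Delta)$ and leaves $V$ unchanged. Lemma 3 therefore compares $B^{-1}$ with $(D_R+\Lambda)^{-1}$ in every norm $\|\cdot\|_g$, with error $C\Delta^{\beta-1}$.

The conjugates of $D_R+\Lambda$ and $\tilde B$ have Hermitian parts at least $L+\Delta$. Their inverses have norm at most $1/\Delta$, and by (5) they differ by at most $C\Delta^{-1/2}$. Since $\mathcal T=1-\Lambda B^{-1}$ and $\tilde{\mathcal T}=1-\Lambda\tilde B^{-1}$, we obtain

$$\|(\mathcal T-\tilde{\mathcal T})\psi\|_g\le C\Delta^\beta\|\psi\|_g. \tag{11}$$

Together with Lemma 1, this shows that $f_0=-\mathcal T\varphi$ obeys

$$\|f_0\|_{3\Delta/4}\le C\Delta^{\beta/2}.$$

The restriction of $\varphi$ contributes only $O(e^{-c/\Delta})$ to this norm.

*Step 2: iteration.* We spend the available decay rate in many small steps and then stop, as in Nekhoroshev's method [13]. Set

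$$n_*=\lceil\Delta^{-\beta/8}\rceil,\qquad \delta=\frac{\Delta}{2n_*},\qquad g_j=\frac{3\Delta}4-j\delta\quad(0\le j\le n_*).$$

Given $f_j$, extend it by zero to the wedge and solve $\tilde Dw_j=f_j$ by Lemma 2 with $g=g_j$. Restrict $w_j$ back to the cell. There $\tilde Dw_j=f_j+r_j$, where $r_j$ lies on the far faces and $\|r_j\|\le e^{-c/\Delta}\|f_j\|_{g_j}$.

The vector $u_j=f_j+\Lambda w_j$ satisfies

$$\tilde{\mathcal T}u_j=f_j+\Lambda\tilde B^{-1}r_j,\qquad \|u_j\|_{g_{j+1}}\lesssim n_*^2\|f_j\|_{g_j}.$$

Define $f_{j+1}=-(\mathcal T-\tilde{\mathcal T})u_j$. By (11), each step multiplies the weighted norm of $f_j$ by a factor $\lesssim\Delta^\beta n_*^2$. This factor is less than $1/e$ for small $\Delta$.

For $\psi=\varphi+\sum_{j<n_*}u_j$, the sum telescopes:

$$\mathcal T\psi=-f_{n_*}+\Lambda\tilde B^{-1}\sum_{j<n_*}r_j.$$

Since $D=B\mathcal T$ and $\|B\|\le C$, we conclude that

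$$\|\psi-\varphi\|_{\Delta/4}\le\Delta^{\beta/5},\qquad \|D\psi\|\le Ce^{-n_*}\le Ce^{-\theta}. \tag{12}$$

Extending $\psi$ by zero to the wider rod adds only $O(e^{-c/\Delta})$ to the residual.

*Step 3: arbitrary length.* If $N_z\le e^\theta$, a single cell spans the rod. Otherwise cover the hinge with cells of length comparable to $e^\theta$ and bounded overlap. In each cell choose the boundary phase so that $k_z$ is allowed. Take a subordinate partition of unity $\chi_j(z)$ with gradients at most $Ce^{-\theta}$.

In a good cell let $\psi_j$ be the state from Step 2, scaled to match the restriction of the normalized hinge wave $\varphi_{k_z}$ on the full rod. In the other cells put $\psi_j=0$. Then $\psi=\sum_j\chi_j\psi_j$ satisfies

$$\|D\psi\|\le Ce^{-\theta},\qquad \mathbb E\|\psi-\varphi_{k_z}\|^2\le C(\Delta^{2\beta/5}+e^{-\theta}).$$

Regard $\psi$ as a state of chirality $-1$. Then $\|(1-P_\Gamma)\psi\|\le\|D\psi\|/\Gamma\le Ce^{-\theta/2}$, and (10) follows.

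Finally, inversion of the cross section maps $D^\dagger$ to $D$ with reflected disorder. This gives the statement for the opposite hinge. ∎

## V. Conclusion

We have proved that weak chiral disorder drives the model of Ref. [7] through the NI–NLSM–HONLSM sequence, with the boundaries (8). The hinge arc created in this way has a linewidth smaller than every power of $\Delta$, in samples of arbitrarily large size.

The results are asymptotic, and their constants give no quantitative estimate at the value $\Delta=0.2$ used in Ref. [7]. The boundaries are defined spectrally, at the resolution stated in Sec. IV A. We do not claim that they are thermodynamic singularities at fixed $W$, and we have not treated the metal–insulator transition at strong disorder. Whether the arc contains exact zero modes in an infinite disordered wedge remains open.

## Appendix A: Solvability at the hinge

We prove Lemma 2 slice by slice. Put $s=\Delta-g$, so that $\Delta/4\le s<s+\delta\le3\Delta/4$. It suffices to show that every finitely supported $u$ on the quadrant satisfies

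$$\|u\|_s\lesssim\Delta\delta^{-2}\|F\|_{s+\delta},\qquad F=\mathcal D^Tu. \tag{A1}$$

Indeed, (A1) bounds the functional $\mathcal D^Tu\mapsto\sum u^Te^{\Delta\xi}f$. Its Riesz representative $\psi$ solves $\mathcal D\psi=e^{\Delta\xi}f$, and $w=e^{-\Delta\xi}\psi$ has the required bound.

If $m$ exceeds a sufficiently large multiple of $\Delta$, then $\operatorname{Re}(e^{s\xi}\mathcal D^Te^{-s\xi})\ge\Delta$, and (A1) follows. We may therefore assume $|m|\le C\Delta$. Since $\mathcal D$ is real, we may also take $u$ real. Abbreviate $\mathcal F=\|F\|_{s+\delta}$.

**1. Functional equation.** We use the kernel method for quarter-plane problems [14]. Let $\hat u=\sum u(x,y)p^xq^y$, and define $\hat F$ in the same way. Put $e_a=(1,0)^T$ and $e_b=(1,1)^T/\sqrt2$, and define the boundary polynomials

$$A(q)=\sum_ye_a^Tu(0,y)q^{y+1},\qquad B(p)=\sum_xe_b^Tu(x,0)p^{x+1}.$$

Summing (4) against a plane wave gives

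$$pq\,\hat u^Td=pq\,\hat F^T-A(q)e_a^T-B(p)e_b^T, \tag{A2}$$

where

$$d=\begin{pmatrix}n-1/p&\nu\\ \nu&n-p\end{pmatrix},\qquad n=2+m-\frac{q+q^{-1}}2,\qquad \nu=\frac{q-q^{-1}}2.$$

The determinant factorizes as $\det d=-(n/p)(p-\zeta)(p-1/\zeta)$, where $|\zeta|\le1$ and

$$\frac{(1-\zeta)^2}{\zeta}=\frac{m^2+(1+m)(2-q-q^{-1})}{n}. \tag{A3}$$

For $q\ne\pm1$, the null vector at $p=\zeta$ is $(1,t)^T$, with

$$t=\frac{1/\zeta-n}{\nu}=\frac{\nu}{\zeta-n}.$$

Multiplying (A2) by this vector yields

$$A(q)+\frac{1+t}{\sqrt2}B(\zeta)=\zeta q\,(\hat F_1+t\hat F_2)(\zeta,q). \tag{A4}$$

Write $q=e^{s'+ik}$, with $0\le s'\le\Delta$ and $|k|\le\pi$. Then $|n|\ge1/2$ and $|\zeta|\ge c$, and (A3) gives $|1-\zeta|\le C(|k|+\Delta)$. Using the first expression for $t$ when $|k|\le\pi/2$, and the second otherwise, we find

$$|t|\le C\,\frac{|k|+\Delta}{|k|+s'}. \tag{A5}$$

**2. Contraction.** On $|q|=1$ with $q\ne\pm1$, Eq. (A3) shows that $\zeta\in(0,1)$. Hence $t$ is purely imaginary and $B(\zeta)$ is real. The real part of (A4) is

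$$\operatorname{Re}A(q)=-\frac{B(\zeta)}{\sqrt2}+\zeta\operatorname{Re}(q\hat F_1)-\zeta\operatorname{Im}t\,\operatorname{Im}(q\hat F_2).$$

On the closed unit bidisc, Cauchy–Schwarz gives $|\hat F|\le C\mathcal F/\Delta$ and $|\partial_q\hat F|\le C\mathcal F/\Delta^2$. At fixed real $\zeta$, the function $q\hat F_2$ is real at $q=1$. Therefore

$$|\operatorname{Im}(q\hat F_2)|\le C\Delta^{-1}\mathcal F\min(1,|k|/\Delta).$$

This compensates the possible pole in (A5), so the last two terms are at most $C\mathcal F/\Delta$.

Exchanging $x$ and $y$, and rotating spinors by $(a+b)/\sqrt2$, interchanges $A$ and $B$. Let $\mathcal N$ be the maximum of $|\operatorname{Re}A|$ and $|\operatorname{Re}B|$ on the unit disc. The maximum principle gives

$$\mathcal N\le\frac{\mathcal N}{\sqrt2}+\frac{C\mathcal F}\Delta,\qquad\text{so}\qquad \mathcal N\le\frac{C\mathcal F}\Delta. \tag{A6}$$

**3. Boundary values.** Let $S_0$ and $S_1$ be the maxima of $|A|$ and $|B|$ on the discs of radii $1$ and $e^{s_1}$, where $s_1=s+\delta/2$. On the larger circle $|t|\le C$. Equation (A4) and its mirror image thus give

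$$S_1\le CS_0+C\mathcal F/\delta.$$

Since $A(0)=B(0)=0$, the Schwarz integral formula bounds both polynomials by $C\mathcal N\log(1/\Delta)$ at radius $1-\Delta^2$. Cauchy's estimate bounds their derivatives on the unit disc by $CS_1/\Delta$. Hence

$$S_0\le C\mathcal N\log(1/\Delta)+C\Delta S_1.$$

Combining these inequalities with (A6) gives $S_1\lesssim\mathcal F/\delta$.

**4. Interior values.** For each $q=e^{s+ik}$, choose $s'\in\{s,s_1\}$ so that $e^{s'}$ differs from $1/|\zeta|$ by at least $\delta/4$. For $p=e^{s'+ik'}$, the factorization of the determinant gives $|\det d|\ge c\Delta\delta$.

Put $\kappa=|k|+|k'|$. At $m=s=s'=0$, the determinant is comparable to $\kappa^2$ and $\|d\|\le C\kappa$. Restoring these parameters changes $d$ by $O(\Delta)$. Thus $|\det d|\ge c\kappa^2$ whenever $\kappa$ exceeds a large multiple of $\Delta$. Together these bounds give

$$\|d^{-1}\|\le\frac{C\Delta}{\delta(\kappa+\Delta)}.$$

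The mean square of a polynomial on a circle increases with the radius. Parseval's identity and (A2) therefore yield

$$\|u\|_s^2\le C\frac{\Delta^2}{\delta^2}\Big[\frac{\mathcal F^2}{\Delta^2}+S_1^2\log\frac1\Delta\Big].$$

This proves (A1). ∎

## Appendix B: Error of the Born approximation

We prove Lemma 3. Set

$$G_s=(D_0+s)^{-1},\qquad L_s=L+s,\qquad \lambda=\Delta^{5/6}.$$

Let $\lambda_1$ be a dyadic multiple of $\lambda$ within a factor of two of $\Delta^{1/12}$. Write $P_{\mathbf r}$ for the projection onto a site.

**1. Deterministic bounds.** Since $\operatorname{Re}(D_0+s)=L_s$, we have $\|L_s^{1/2}G_sL_s^{1/2}\|\le1$.

On a slice, put $s'=s+1-\cos k_z$. The diagonal of the inverse of the Dirichlet operator $L_s$ is at most its value on the whole plane, which is at most $C\log(2+1/s')$. Squared norms of rows and columns of $G_s$ on the slice are bounded by this quantity divided by $s'$. Averaging over $k_z$ gives, for $\lambda\le s\le\lambda_1$,

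$$\|L_s^{-1/2}P_{\mathbf r}\|\lesssim1,\qquad \|G_sP_{\mathbf r}\|,\ \|P_{\mathbf r}G_s\|\lesssim s^{-1/4}. \tag{B1}$$

**2. Concentration.** Matrix concentration has been applied to random Schrödinger operators in Ref. [15]. We use the matrix Hoeffding inequality [16, Theorem 1.3]. It states that independent centered Hermitian $d\times d$ matrices $X_j$, with $X_j^2\le A_j^2$ for fixed Hermitian $A_j$, obey

$$\mathbb P\Big\{\lambda_{\max}\Big(\sum X_j\Big)\ge t\Big\}\le d\exp\Big(-\frac{t^2}{8\|\sum A_j^2\|}\Big).$$

Let $\omega_{\mathbf r}\in[-1,1]$ be independent and centered, and let $f_{\mathbf r}$ be on-site matrices of norm at most one. Applying the inequality to a Hermitian dilation gives, for fixed operators $A$ and $B$,

$$\Big\|A\sum_{\mathbf r}\omega_{\mathbf r}f_{\mathbf r}P_{\mathbf r}B\Big\|\le\theta\max_{\mathbf r}\max\big\{\|A\|\|P_{\mathbf r}B\|,\ \|B\|\|AP_{\mathbf r}\|\big\}. \tag{B2}$$

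The failure probability is at most $4e^{3\theta-\theta^2/8}$. We use (B2) at most $C/\Delta$ times, so the total failure probability is below $e^{-\theta}$.

Put $G=G_\lambda$ and $X=L_\lambda^{-1/2}VL_\lambda^{-1/2}$. Equations (B1) and (B2) give, for dyadic $s/\lambda$ with $\lambda\le s\le\lambda_1$,

$$\begin{aligned}
\|X\|&\lesssim\theta\Delta^{1/12},\\
\|GVL_\lambda^{-1/2}\|,\ \|L_\lambda^{-1/2}VG\|&\lesssim\theta W/\lambda,\\
\|GVG_s\|,\ \|G_sVG\|&\lesssim\theta W\lambda^{-1}s^{-1/4}.
\end{aligned}\tag{B3}$$

**3. Born series.** The series for $(D_0+\lambda+V)^{-1}$ converges because $\|X\|<1/2$. We measure its terms in units of $\Delta\lambda^{-2}$. By (B3), the first-order term is $\lesssim\theta\Delta^{1/8}$. All terms of order three and higher sum to $\lesssim\theta^3\Delta^{1/12}$.

In the second-order term $GVGVG$, replace the middle factor using

$$G-G_{\lambda_1}=\sum_{s=2^j\lambda<\lambda_1}sG_sG_{2s}.$$

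By (B3), the error is $\lesssim\theta^2\lambda_1^{1/2}$, which is of order $\theta^2\Delta^{1/24}$.

The Combes–Thomas argument [17] gives

$$\|G_{\lambda_1}(\mathbf r,\mathbf r')\|\le\frac2{\lambda_1}e^{-c\lambda_1|\mathbf r-\mathbf r'|},$$

because conjugation by this exponential weight changes $D_0$ by at most $\lambda_1/2$. We may thus discard displacements longer than $\ell=\lceil\lambda_1^{-2}\rceil$, with an error smaller than every power of $\Delta$. By (B1), the remaining matrix elements are $\lesssim1$.

For each displacement $\mathbf d\neq0$, the products $\varepsilon_{\mathbf r}\varepsilon_{\mathbf r+\mathbf d}$ split into at most three families of independent centered variables. For $\mathbf d=0$, the variables $\varepsilon_{\mathbf r}^2-W^2/12$ are independent and centered. Apply (B2) to each family. The total fluctuating contribution is $\lesssim\theta\ell^3\lambda^{3/4}$, which is of order $\theta\Delta^{1/8}$.

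It remains to evaluate the mean,

$$\frac{W^2}{12}\,G\Big[\sum_{\mathbf r}b\,G_{\lambda_1}(\mathbf r,\mathbf r)\,b\,P_{\mathbf r}\Big]G.$$

Farther than $\ell$ from the open faces, exponential decay lets us replace $G_{\lambda_1}(\mathbf r,\mathbf r)$ by its value on $\mathbb Z^3$. That value is a multiple of the identity, and it differs from $I$ by at most

$$\int\frac{d^3k}{(2\pi)^3}\frac{\lambda_1}{L(L+\lambda_1)}\le C\lambda_1^{1/2}.$$

The projection onto the remaining boundary layer is at most $C\ell^2L$, by the Poincaré inequality. This layer contributes $\lesssim\ell^2\lambda$, which is of order $\Delta^{1/2}$.

Since $b^2=1$, the second-order term equals $\Sigma G^2$ up to the errors just listed. Moreover,

$$(D_0+\lambda-\Sigma)^{-1}=G+\Sigma G^2+O(\Delta^2\lambda^{-3}).$$

All the errors are below $\Delta^\beta$ in our units. Therefore

$$\mathcal E=(D_0+\lambda+V)^{-1}-(D_0+\lambda-\Sigma)^{-1}\quad\text{satisfies}\quad\|\mathcal E\|\le C\Delta^{1+\beta}\lambda^{-2}. \tag{B4}$$

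**4. Removing the auxiliary mass.** The event on which (B4) holds does not involve $Y$. Put

$$R=(D_0+Y-\Sigma)^{-1},\qquad Z=1+R(\lambda-Y).$$

Then $\|R\|\le1/\Delta$ and $\|Z\|\le C\lambda/\Delta$. The resolvent identity gives

$$(D_0+Y+V)^{-1}=\big[1-Z\mathcal E(\lambda-Y)\big]^{-1}(R+Z\mathcal E).$$

By (B4), $\|Z\mathcal E(\lambda-Y)\|\le C\Delta^\beta$ and $\|Z\mathcal E\|\le C\Delta^\beta/\lambda$. The right side therefore differs from $R$ by at most $C\Delta^{\beta-1}$. ∎
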